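\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tcM}{\widetilde{\mathcal{M}}}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}

\title[An elementary proof of the analytic genericity of diffusion]{An elementary proof of the analytic genericity of diffusion in \textit{a priori} unstable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

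\begin{document}

\begin{abstract}
Chen and de la Llave proved that, for an open and dense set of analytic perturbations $H_1$, the \textit{a priori} unstable system
\[\HH_\vep=h(I)+\sum_{i=1}^n\pm\Big(\frac12p_i^2+V_i(q_i)\Big)+\vep H_1(p,q,I,\vph,t)\]
has orbits whose actions drift by an amount independent of the small parameter $\vep\neq0$. We give a short, self-contained proof of their theorem, in all dimensions and without convexity or twist. It uses no scattering map, no transverse intersection and no shadowing theorem, and it quotes nothing from the theory of normally hyperbolic manifolds. The tools are the Poincar\'e--Miranda theorem and Poincar\'e recurrence. The resulting set of perturbations is $C^\omega$ dense and $C^2$ open.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that Arnold diffusion is generic among the analytic perturbations of a rotator coupled to several pendulums.

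In a nearly integrable Hamiltonian system with more than two degrees of freedom, the KAM tori do not confine the actions. Arnold \cite{Ar} found a system in which the actions do travel a distance independent of the size of the perturbation, and conjectured that this is typical. The \textit{a priori} unstable systems of Chierchia and Gallavotti \cite{CG}, whose unperturbed part already has separatrices, are the standard model for the question. Among the many works on this model we mention \cite{CY,DLS06,Tr}. Genericity is more delicate in the analytic category than in the smooth one, since perturbations cannot be localized. Chen and de la Llave \cite{CL} established it for any number of rotators and pendulums, and theirs is the theorem that we reprove.

Let us recall the earlier approach. The proof in \cite{CL} verifies the hypotheses of a mechanism due to Gidea, de la Llave and Seara \cite{GLS}. One starts from the persistence and smoothness of a normally hyperbolic invariant manifold and of its foliations \cite{Fe,HPS}. A non-degenerate critical point of a Melnikov potential in $n$ variables gives a transverse homoclinic channel. The channel defines a scattering map, which is expanded in $\vep$ by symplectic deformation theory \cite{DLS08}. Finally, a shadowing theorem and the recurrence of the inner dynamics turn orbits of the scattering map into true orbits. Delshams and Zhang \cite{DZ} later obtained a drift of any prescribed length for one rotator with a twist condition, again using scattering maps and the shadowing results of \cite{GLS}. For \textit{a priori} chaotic maps with a twist condition, analytic genericity is due to Gelfreich and Turaev \cite{GT}.

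Our proof is shorter for three reasons.

(I) \textit{We follow an open set instead of an orbit.} Let $\Omega$ be the set of points that can be reached from the allowed initial conditions. Since $\Omega$ is open, before each homoclinic excursion we may pick a fresh disc in $\Omega$ that points in the unstable direction. It does not matter how the previous disc met the stable manifold. A sign change therefore replaces transversality, and there is no pseudo-orbit to shadow.

(II) \textit{Only one pendulum swings.} The others stay near their saddles. The Melnikov condition is then scalar, and the Melnikov potential is a function on a compact torus.

(III) \textit{Density is linear algebra.} We need to adjust three linear functionals of $H_1$ at a maximum point of this potential. One trigonometric polynomial does it.

The basic step is the following. Suppose that an orbit in $\Omega$ stays near the saddles and accumulates at a point $x$. We build a nearby orbit that leaves it during a late visit to $x$ and goes once around the separatrix. We then make the new orbit jump onto the stable manifold. A single integral identity gives both the sign of the jump and the change of the action. For suitable parameters the jump vanishes, and recurrence yields a new accumulation point whose action has moved by an amount of order $\vep$. We repeat this step a number of times of order $1/|\vep|$.

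Several ingredients are borrowed. The idea of using recurrence to avoid any study of the inner dynamics is taken from \cite{GLS}, which is the closest work to ours together with \cite{CL}; see also \cite{GT}. Propagating open sets goes back to Arnold's obstruction argument \cite{Ar}. Topological crossings replace transversality in \cite{BW,GR}. Orbits with a jump are the device of Lin \cite{Lin}, and the boundary value problem near a saddle is that of Shilnikov \cite{Sh}. Invariant manifolds are constructed from cones and degree in \cite{CZ}. Extrema of the Melnikov potential of a single homoclinic orbit are also used in \cite{DZ}. Our contribution is the proof obtained by combining these ingredients through (I)--(III).

\section{Setup and Main Result}

\subsection{Notation and assumptions}
Let $n,d\ge1$ and $\T=\R/2\pi\Z$. Let $\cD\subset\R^n$ and $\cB\subset\R^d$ be open Euclidean balls centered at the origin. On $\tcM=\cD\times\T^n\times\cB\times\T^d\times\T$ consider
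\begin{equation}\label{ham}
\HH_\vep=h(I)+\sum_{i=1}^n\sigma_i\Big(\frac12p_i^2+V_i(q_i)\Big)+\vep H_1(p,q,I,\vph,s),\qquad\sigma_i\in\{1,-1\},
\end{equation}
where $s$ is the time modulo $2\pi$. The equations of motion are
\[\dot p=-\partial_q\HH_\vep,\quad\dot q=\partial_p\HH_\vep,\quad\dot I=-\partial_\vph\HH_\vep,\quad\dot\vph=\partial_I\HH_\vep,\quad\dot s=1.\]
The assumptions are those of \cite{CL}.
\begin{itemize}
\item[\bf(H1)] The functions $h,V_1,\dots,V_n$ are at least $C^3$.
\item[\bf(H2)] Each $V_i$ attains its maximum only at $0$, and $\lambda_i:=\sqrt{-V_i''(0)}>0$.
\end{itemize}
We normalize $V_i(0)=0$. As in \cite{CL}, the ball $\cD$ is taken large enough for the phase space to contain the separatrices.

We write $|\cdot|$ for the maximum norm of a vector, and set
\[\theta=(\vph,s),\qquad c=(I,\theta),\qquad\nu(I)=(\nabla h(I),1).\]
For $\kappa>0$, let $C^\omega_\kappa$ be the Banach space of bounded holomorphic functions on the complex $\kappa$-neighborhood of $\tcM$ that are real on $\tcM$, with the supremum norm.

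\subsection{Main Result}
The following is \cite[Theorem 2.1]{CL}.

\begin{The}\label{main}
Assume {\bf(H1)--(H2)}, and let $\kappa>0$ and $I_0\in\cB$. There is an open and dense set $\cU\subset C^\omega_\kappa$ such that every $H_1\in\cU$ admits constants $\vep_0,\rho>0$ with the following property. For $0<|\vep|<\vep_0$ and for every neighborhood $V_{I_0}$ of $I_0$, system \eqref{ham} has a trajectory with $s(0)=0$ such that
\[I(0)\in V_{I_0},\qquad\sup_{t>0}|I(t)-I(0)|\ge\rho.\]
\end{The}

Analyticity plays almost no role, and we prove a more general statement.

\begin{The}\label{main2}
Let $\cX$ be a topological vector space of real $C^3$ functions on $\tcM$. Suppose that $\cX$ contains the trigonometric polynomials in $(q_1,\theta)$, and that its topology is at least as fine as that of $C^2$ convergence on compact sets. Then Theorem \ref{main} holds with $\cX$ in place of $C^\omega_\kappa$.
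\end{The}

\begin{Rem}
Theorem \ref{main2} covers the spaces $C^k$ for $3\le k\le\infty$. It also covers the analytic potentials $H_1(q,\vph,s)$, which gives the genericity in the sense of Ma\~n\'e of \cite[Theorem 2.3]{CL}. Our constants $\vep_0$ and $\rho$ do not depend on $V_{I_0}$. As in \cite{CL}, the length $\rho$ depends on $H_1$, and the diffusion time is not estimated.
\end{Rem}

\subsection{Organization of the paper}
In Section \ref{sec_mech} we show that one condition {\bf(H3)} on the Melnikov potential implies diffusion. In Section \ref{sec_proof} we show that this condition is open and dense. Appendix \ref{app} states the three classical theorems that we use.

\section{Homoclinic excursions and geometric mechanism of Arnold diffusion}\label{sec_mech}

Fix $I_0\in\cB$ and $H_1\in C^3$. Multiply $h$ and $H_1$ by a smooth function of $I$ that has compact support in $\cB$ and equals $1$ for $|I-I_0|<\rho_0$, where $\rho_0>0$ is small. We keep the same notation for the modified system. It is defined for all $I\in\R^d$, it agrees with \eqref{ham} for $|I-I_0|<\rho_0$, and it has $\dot I=0$ for $I\notin\cB$.

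Let $\Phi^t$ be its local flow; by definition, orbits stay in $\{p\in\cD\}$. We denote by $\omega(x)$ the forward limit set of $x$, and call $x$ \emph{recurrent} if $x\in\omega(x)$. When we subtract two orbits, we lift $\theta$ to $\R^{d+1}$.

\subsection{Normal hyperbolicity near the saddles}
Near $0$ write $V_i'(q_i)=-q_iA(q_i)$ and $-2V_i(q_i)=q_i^2B(q_i)$, where $A,B\in C^1$ and $A(0)=B(0)=\lambda_i^2$. The function $\xi_i(q_i)=q_i\sqrt{B(q_i)}$ satisfies $\xi_i^2=-2V_i$, so that $\xi_i'=A/\sqrt B$. Hence $\xi_i\in C^2$ and $\xi_i'(0)=\lambda_i$. In the local coordinates
\[u_i=\sigma_ip_i+\xi_i(q_i),\qquad v_i=\sigma_ip_i-\xi_i(q_i),\]
the equations of motion become
\begin{equation}\label{eqs}
\dot u_i=\xi_i'(q_i)u_i+O(\vep),\quad\dot v_i=-\xi_i'(q_i)v_i+O(\vep),\quad\dot I=O(\vep),\quad\dot\theta=\nu(I)+O(\vep),
\end{equation}
with remainders that are $O(\vep)$ in the $C^1$ norm. The energy of the first pendulum is
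\begin{equation}\label{energy}
E:=\sigma_1\big(\tfrac12p_1^2+V_1(q_1)\big)=\tfrac12\sigma_1u_1v_1,
\end{equation}
the second expression being valid in the chart.

For small $r>0$ define a block and a norm by
\[N=\{(u,v,c):|u|\le r,\ |v|\le r\},\qquad\|(u,v,I,\theta)\|=\max\{|u|,\ |v|,\ r|I|,\ r^2|\theta|\}.\]
On $N$, the field \eqref{eqs} differs from the linear field $(\lambda_iu_i,-\lambda_iv_i,0,0)$ by a map whose Lipschitz constant in this norm is $O(r+|\vep|/r^2)$. Put $\mu=\frac13\min_i\lambda_i$. We take first $r$ and then $|\vep|$ so small that, on $N$, this Lipschitz constant is at most $\mu$, each $\xi_i'\ge2\mu$, and the remainders in \eqref{eqs} are smaller than $\mu r$. One more smallness condition on $r$, independent of $\vep$, appears in Proposition \ref{graphs}.

By variation of constants, an orbit that stays in $N$ during $[t_0,t_1]$ satisfies
\begin{equation}\label{small}
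|u(t)|\le re^{-2\mu(t_1-t)}+O(\vep),\qquad|v(t)|\le re^{-2\mu(t-t_0)}+O(\vep).
\end{equation}

Let $\Delta(t)$ be the difference of two distinct orbits in $N$. We say that $u$, $v$ or $c$ \emph{leads} at time $t$ if one of its coordinates attains the maximum that defines $\|\Delta(t)\|$.

\begin{Lem}\label{cones}
Suppose that two distinct orbits stay in $N$ during $[t_0,t_1]$.
\begin{itemize}
\item[\rm(i)] If $u$ leads at $t_0$, then it leads throughout, and $\|\Delta(t)\|\le2re^{-2\mu(t_1-t)}$.
\item[\rm(ii)] If $v$ leads at $t_1$, then it leads throughout, and $\|\Delta(t)\|\le2re^{-2\mu(t-t_0)}$.
\item[\rm(iii)] If $c$ leads throughout, then $\|\Delta(t_1)\|\ge e^{-\mu(t_1-t_0)}\|\Delta(t_0)\|$.
\end{itemize}
\end{Lem}

\begin{proof}
Take a coordinate of $\Delta$ that attains the maximum. By the Lipschitz bound, its logarithmic derivative is at least $2\mu$ if it belongs to $u$, lies in $[-\mu,\mu]$ if it belongs to $c$, and is at most $-2\mu$ if it belongs to $v$. This gives (iii). It also shows that a leading coordinate of $u$ outgrows any coordinate of $v$ or $c$ tied with it. So $u$ never loses the lead, and while it leads $e^{-2\mu t}\|\Delta(t)\|$ is non-decreasing. Since $|\Delta u(t_1)|\le2r$, we get (i). Reversing time gives (ii).
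\end{proof}

\begin{Lem}\label{bvp}
Let $t_0\le t_*\le t_1$, let $|\bar u|,|\bar v|\le r$, and let $\bar c$ be arbitrary. There is an orbit that stays in $N$ during $[t_0,t_1]$ and satisfies $v(t_0)=\bar v$, $c(t_*)=\bar c$ and $u(t_1)=\bar u$.
\end{Lem}

\begin{proof}
Extend the field from $N$ to all $(u,v)\in\R^{2n}$ by composing it with the nearest-point projection onto $[-r,r]^{2n}$. The extension is bounded and Lipschitz. Moreover, $|u_i|$ increases wherever $|u_i|\ge r$, and $|v_i|$ decreases wherever $|v_i|\ge r$.

Consider the solution that passes through $(u^*,v^*,\bar c)$ at time $t_*$, where $(u^*,v^*)\in[-r,r]^{2n}$. If $u^*_i=\pm r$ then $\pm u_i(t_1)\ge r$, and if $v_i^*=\pm r$ then $\pm v_i(t_0)\ge r$. By Theorem \ref{PM}, the map $(u^*,v^*)\mapsto(u(t_1)-\bar u,\,v(t_0)-\bar v)$ has a zero. The corresponding solution stays in $N$, since $|u_i(t)|>r$ would force $|u_i(t_1)|>r$, and $|v_i(t)|>r$ would force $|v_i(t_0)|>r$.
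\end{proof}

\subsection{Invariant manifolds and recurrence}
Let $W$ be the set of points whose forward orbit stays in $N$, and $\La$ the set of points whose whole orbit stays in $N$. Both sets are closed. By \eqref{small},
\begin{equation}\label{sizes}
u=O(\vep)\ \text{ on }W,\qquad(u,v)=O(\vep)\ \text{ on }\La.
\end{equation}

\begin{Pro}\label{graphs}
The set $W$ is the graph of a Lipschitz function of $(v,c)$, defined for $|v|\le r$ and all $c$. The set $\La$ is the graph of a Lipschitz function of $c$, defined for all $c$. Recurrent points are dense in each slice $\La\cap\{s=\mathrm{const}\}$.
\end{Pro}

\begin{proof}
Apply Lemma \ref{bvp} with $t_*=0$ on $[0,k]$, or on $[-k,k]$, and take a limit point of the values at time $0$ as $k\to\infty$. This gives a point of $W$ over each $(v,c)$, and a point of $\La$ over each $c$. By Lemma \ref{cones}(i) with $t_1\to\infty$, the variable $u$ never leads for two distinct orbits in $W$. Likewise, neither $u$ nor $v$ leads for two distinct orbits in $\La$. Hence both sets are Lipschitz graphs, and $|\Delta(u,v)|\le r|\Delta c|$ on $\La$.

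Parameterize a slice of $\La$ by its graph map $\iota(I,\vph)$, and define a bi-Lipschitz homeomorphism $f$ of $\R^d\times\T^d$ by $\iota\circ f=\Phi^{2\pi}\circ\iota$. The time-$2\pi$ map of the section $\{s=\mathrm{const}\}$ preserves $\varpi=dp\wedge dq+dI\wedge d\vph$. By Theorem \ref{Lip} and the chain rule, we have almost everywhere
\[f^*(\iota^*\varpi)=\iota^*\varpi,\qquad\iota^*\varpi=dI\wedge d\vph+O(r^2).\]
For small $r$, the density of $|(\iota^*\varpi)^d|$ therefore lies between two positive constants, and the measure that it defines is $f$-invariant by Theorem \ref{Lip}. For large $R$ the compact set $\{|I|\le R\}\times\T^d$ is invariant, because of the cut-off. By Theorem \ref{Rec}, almost every point of the slice is recurrent.
\end{proof}

\begin{Pro}\label{phase}
Let $w$ be an orbit with $w(t_0)\in W$. There is an orbit $y$ in $\La$ such that
\begin{equation}\label{asym}
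\|w(t)-y(t)\|\le2re^{-2\mu(t-t_0)}\qquad\text{for }t\ge t_0.
\end{equation}
Moreover, for every $\delta>0$ there is a point of $W$ within $\delta$ of $w(t_0)$ whose forward limit set comes within $\delta$ of $y(0)$.
\end{Pro}

\begin{proof}
For $t_1>t_0$, take the orbit in $\La$ that has the same $c$ as $w$ at time $t_1$. If it differs from $w$, then $v$ leads at $t_1$, because $u$ never leads in $W$. So it satisfies \eqref{asym} on $[t_0,t_1]$ by Lemma \ref{cones}(ii). Let $t_1\to\infty$ along a subsequence to obtain $y$.

Choose orbits $y_k$ in $\La$ with $y_k(0)$ recurrent and $y_k(0)\to y(0)$. Lemma \ref{bvp} gives an orbit in $N$ on $[t_0,t_1]$ with the same $v$ as $w$ at time $t_0$ and the same $(u,c)$ as $y_k$ at time $t_1$. Apply Lemma \ref{cones}(ii) to this orbit and $y_k$, and again let $t_1\to\infty$ along a subsequence. We obtain an orbit $w_k$ in $W$ with
\[v(w_k(t_0))=v(w(t_0)),\qquad\|w_k(t)-y_k(t)\|\le2re^{-2\mu(t-t_0)}\quad\text{for }t\ge t_0.\]
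Its forward limit set contains $y_k(0)$. It remains to show that the bounded sequence $w_k(t_0)$ tends to $w(t_0)$.

Let $\tilde w$ be the orbit of a limit point. It lies in $W$, has the same $v$ as $w$ at $t_0$, and satisfies $\|\tilde w(t)-w(t)\|\le4re^{-2\mu(t-t_0)}$. Suppose $\tilde w\ne w$. Then $u$ never leads. Nor does $v$, by Lemma \ref{cones}(ii), since it does not lead at $t_0$. So $c$ always leads, and Lemma \ref{cones}(iii) contradicts the rate of decay.
\end{proof}

\subsection{The Melnikov potential and one homoclinic excursion}
Let $(p^0(t),q^0(t))$ be an unperturbed motion in which the pendulums $2,\dots,n$ rest at their saddles, while the first follows the separatrix $\dot q_1=\sqrt{-2V_1(q_1)}$. By {\bf(H1)--(H2)}, $q_1^0$ is a $C^3$ diffeomorphism from $\R$ onto $(0,2\pi)$, and $(p^0,q^0)$ tends to the saddle exponentially fast as $t\to\pm\infty$. Put $\nu_0=\nu(I_0)$ and $\partial_\nu=\nu_0\cdot\partial_\theta$. The \emph{Melnikov potential} is the function on $\T^{d+1}$ given by
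\begin{equation}\label{mel}
L(\theta)=-\int_{\R}\Big[H_1\big(p^0(t),q^0(t),I_0,\theta+t\nu_0\big)-H_1\big(0,0,I_0,\theta+t\nu_0\big)\Big]\,dt.
\end{equation}
By the mean value theorem and the exponential convergence, $L$ is $C^2$ and
\begin{equation}\label{cont}
\|L\|_{C^j}\le\mathrm{const}\cdot\|H_1\|_{C^{j+1}(K)},\qquad j=1,2,
\end{equation}
for a fixed compact set $K\subset\tcM$. The cut-off does not affect $L$. Our only condition on $H_1$ is the following.

\begin{itemize}
\item[\bf(H3)] There are $\theta_0=(\vph_0,0)$ and $\tau_-<\tau_+$ such that
\[\partial_\nu L(\theta_0+\tau_-\nu_0)\cdot\partial_\nu L(\theta_0+\tau_+\nu_0)<0,\]
and $\partial_{\vph_1}L(\theta_0+\tau\nu_0)>0$ for all $\tau\in[\tau_-,\tau_+]$.
\end{itemize}

Write $c_0=(I_0,\theta_0)$. For an open and forward invariant set $\Omega$, define
\[S(\Omega)=\bigcup_{w\in\Omega\cap W}\omega(w)\ \subset\ \La\cap\overline\Omega.\]

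\begin{Pro}\label{step}
Assume {\bf(H1)--(H3)}. There are $\vep_0,\eta,m,C>0$ such that the following holds for $0<|\vep|<\vep_0$ and every open, forward invariant set $\Omega$. If $x\in S(\Omega)$ and $|c(x)-c_0|<\eta$, then there is $x'\in S(\Omega)$ with
\[|c(x')-c(x)|\le C|\vep|,\qquad\frac{I_1(x')-I_1(x)}{\vep}\ge m.\]
\end{Pro}

\begin{proof}
For $\tau\in[\tau_-,\tau_+]$ consider the unperturbed orbits
\[\gamma_\tau(t)=\big(p^0(t-\tau),q^0(t-\tau),I_0,\theta_0+t\nu_0\big),\qquad\bar\gamma(t)=(0,0,I_0,\theta_0+t\nu_0).\]
Fix $T_0>0$ so large that, for all these $\tau$,
\[u=(\alpha(\tau),0,\dots,0),\ v=0\ \text{ at }\gamma_\tau(-T_0),\qquad u=0,\ v=(\beta(\tau),0,\dots,0)\ \text{ at }\gamma_\tau(T_0),\]
where $\alpha$ and $\beta$ are continuous with values in $(0,r)$. Below, $o(1)$ denotes a quantity that tends to $0$ as $(\vep,c(x))\to(0,c_0)$. All the estimates $o(1)$ and $O(\cdot)$ are uniform in $\Omega$ and in the choices $w_*,T,\tau,a$ made in Step 1.

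\smallskip
\noindent\textbf{Step 1: an orbit with one jump.}
Let $x\in\omega(w_*)$ with $w_*\in\Omega\cap W$. There are arbitrarily large times $T>T_0$ with $\|\Phi^T(w_*)-x\|\le\vep^2$, for a suitable lift of $\theta$. Choose one so large that $\delta:=2re^{-2\mu(T-T_0)}\le\vep^2$, and that all points of $N$ within $\delta$ of $w_*$ belong to $\Omega$. Put $w(t)=\Phi^{t+T}(w_*)$.

Let $(\tau,a)=(\tau,a_2,\dots,a_n)$ range over the box
\[Q=[\tau_-,\tau_+]\times\big[-|\vep|^{1/2},|\vep|^{1/2}\big]^{n-1}.\]
Lemma \ref{bvp} gives an orbit $z$ in $N$ on $[-T,-T_0]$ that has the same $(v,c)$ as $w$ at time $-T$, and has $u=(\alpha(\tau),a)$ at time $-T_0$. Any two such orbits differ only in $u$ at time $-T$, so $u$ still leads at $-T_0$. Hence $z(-T_0)$ is determined by $(\tau,a)$ and depends continuously on it. Lemma \ref{cones}(i) also applies to $z$ and $w$. It gives $\|z(-T)-w_*\|\le\delta$, so $z(-T)\in\Omega$.

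By \eqref{small}, $v=O(\vep)$ at $z(-T_0)$. By Gronwall's inequality, $z$ extends to $[-T_0,T_0]$, and there its $(p,q)$-component is $O(|\vep|^{1/2})$-close to that of $\gamma_\tau$. In particular, $z^-:=z(T_0)$ lies in $\Omega\cap N$. Let $z^+$ be the point of $W$ with the same $(v,c)$ as $z^-$, and set $z(t)=\Phi^{t-T_0}(z^+)$ for $t>T_0$. By Proposition \ref{graphs}, the jump
\[J(\tau,a)=u(z^+)-u(z^-)\in\R^n\]
is a continuous function on $Q$.

\smallskip
\noindent\textbf{Step 2: the change in the action and in the energy.}
Let $y$ be the orbit in $\La$ given by Proposition \ref{phase} for the orbit through $z^+$ at time $T_0$. Put $\zeta(t)=w(t)$ for $-T\le t<0$, and $\zeta(t)=y(t)$ for $t\ge0$. By Lemma \ref{cones}(i) and \eqref{asym}, $\|z(t)-\zeta(t)\|\le2re^{-2\mu(|t|-T_0)}$ when $|t|\ge T_0$. Hence, for any fixed bounded Lipschitz function $g$,
\begin{equation}\label{tail}
g(z(t))-g(\zeta(t))=O(e^{-2\mu|t|})\qquad\text{for all }t\ge-T.
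\end{equation}
This applies to the first derivatives of $H_1$, since $p$ stays in a compact subset of $\cD$.

The difference $c(z)-c(\zeta)$ is continuous except at $t=0$. It vanishes at $t=-T$ and tends to $0$ as $t\to+\infty$. Integrate its derivative from these two ends towards $0$. By \eqref{tail}, the equation for $I$ gives $I(z)-I(\zeta)=O(\vep e^{-2\mu|t|})$. Since $\nu$ is Lipschitz, the equation for $\theta$ then gives $\theta(z)-\theta(\zeta)=O(\vep e^{-2\mu|t|})$. Comparing the two sides of $t=0$, we find
\begin{equation}\label{near}
c(y(0))=c(x)+O(\vep).
\end{equation}
With \eqref{sizes}, these estimates show that $w(0)$ and $y(0)$ are $o(1)$-close to $\bar\gamma(0)$, and that $z^\pm$ are $o(1)$-close to $\gamma_\tau(T_0)$. By continuous dependence on initial data and on $\vep$,
\begin{equation}\label{conv}
z=\gamma_\tau+o(1),\qquad\zeta=\bar\gamma+o(1)\qquad\text{on each bounded time interval.}
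\end{equation}

Now let $F$ be $I_1$ or $E$. Along orbits $\dot F=\vep g_F$, where
\[g_{I_1}=-\partial_{\vph_1}H_1,\qquad g_E=\partial_{q_1}E\,\partial_{p_1}H_1-\partial_{p_1}E\,\partial_{q_1}H_1.\]
The function $F(z)-F(\zeta)$ is $O(\vep^2)$ at $t=-T$, tends to $0$ as $t\to+\infty$, and jumps only at $0$ and $T_0$. Integrating its derivative, and using $F(w(0))=F(x)+O(\vep^2)$, we obtain
\begin{equation}\label{balance}
F(y(0))-F(x)=F(z^+)-F(z^-)+\vep\int_{-T}^\infty\big[g_F(z)-g_F(\zeta)\big]\,dt+O(\vep^2).
\end{equation}
By \eqref{tail} and \eqref{conv}, and since $T\to\infty$ as $\vep\to0$, the integral equals
\[\int_\R\big[g_F(\gamma_\tau)-g_F(\bar\gamma)\big]\,dt+o(1).\]
A shift of time in \eqref{mel} gives $L(\theta_0+\tau\nu_0)=-\int_\R[H_1(\gamma_\tau)-H_1(\bar\gamma)]\,dt$. For $F=I_1$ we have $F(z^+)=F(z^-)$, so \eqref{balance} reads
\begin{equation}\label{gain}
I_1(y(0))-I_1(x)=\vep\big(\partial_{\vph_1}L(\theta_0+\tau\nu_0)+o(1)\big).
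\end{equation}
For $F=E$ we have $g_E(\bar\gamma)=0$ and $g_E(\gamma_\tau)=\partial_\tau[H_1(\gamma_\tau)]$. By \eqref{energy} and \eqref{sizes}, the left side of \eqref{balance} is $O(\vep^2)$. So \eqref{balance} reads
\begin{equation}\label{jump}
\tfrac12\sigma_1v_1(z^-)\,J_1(\tau,a)=\vep\big(\partial_\nu L(\theta_0+\tau\nu_0)+o(1)\big),
\end{equation}
where $v_1(z^-)=\beta(\tau)+o(1)$.

\smallskip
\noindent\textbf{Step 3: closing the jump.}
Take $\vep_0$ and $\eta$ small. By \eqref{jump} and {\bf(H3)}, $J_1$ has constant and opposite signs on the faces $\tau=\tau_\pm$ of $Q$.

Let $j\ge2$. The $j$-th pendulum stays $O(|\vep|^{1/2})$-close to its saddle during $[-T_0,T_0]$. So the equation for $u_j$ in \eqref{eqs} remains valid, and $|u_j|$ increases whenever $|u_j|\ge|\vep|^{1/2}$. On the face $a_j=\pm|\vep|^{1/2}$ we therefore have $\pm u_j(z^-)\ge|\vep|^{1/2}$, while $u_j(z^+)=O(\vep)$ by \eqref{sizes}. Thus $\pm J_j<0$ on this face.

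By Theorem \ref{PM}, $J$ vanishes at some point of $Q$. For these parameters, $z^+=z^-\in\Omega\cap W$. Since $\Omega$ is open, Proposition \ref{phase} gives a point $x'\in S(\Omega)$ within $\vep^2$ of $y(0)$. The claim follows from \eqref{near} and \eqref{gain}, with $m=\frac12\min_{[\tau_-,\tau_+]}\partial_{\vph_1}L(\theta_0+\tau\nu_0)$.
\end{proof}

\subsection{Construction of the diffusing orbits}

\begin{The}\label{drift}
Assume {\bf(H1)--(H2)}, and let $H_1\in C^3$ satisfy {\bf(H3)}. Then there are $\vep_0,\rho>0$ with the property stated in Theorem \ref{main}.
\end{The}

\begin{proof}
Take $\vep_0,\eta,m,C$ from Proposition \ref{step}, and put $\rho=\min\{\rho_0/3,\ m\eta/(6C)\}$. We may assume that $V_{I_0}$ is open and contained in $\{|I-I_0|<\rho\}$. For $0<|\vep|<\vep_0$ let
\[\Omega=\{\Phi^t(z):\ t>0,\ s(z)=0,\ I(z)\in V_{I_0}\}.\]
This set is forward invariant, and it is open because $\dot s=1$. By Proposition \ref{graphs} there is a recurrent point $x_0\in\La\cap\{s=0\}$ with $I(x_0)\in V_{I_0}$ and $|c(x_0)-c_0|<\eta/2$. Then $x_0\in\omega(\Phi^1(x_0))\subset S(\Omega)$.

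Each use of Proposition \ref{step} moves $c$ by at most $C|\vep|$, so we can use it $k=\lceil\eta/(2C|\vep|)\rceil$ times in succession. We reach a point $x_k\in S(\Omega)\subset\overline\Omega$ with
\[|I_1(x_k)-I_1(x_0)|\ge km|\vep|\ge3\rho.\]
Hence $\Omega$ contains a point with $|I-I_0|>2\rho$. In other words, some orbit that starts with $s=0$ and $I\in V_{I_0}$ reaches $|I-I_0|=2\rho$. Up to the first time $t$ at which it does so, it is a trajectory of the original system \eqref{ham}, and $|I(t)-I(0)|>\rho$.
\end{proof}

\section{Proof of main result}\label{sec_proof}

It remains to show that {\bf(H3)} is generic. We write $L_G$ for the Melnikov potential \eqref{mel} of a perturbation $G$. It depends linearly on $G$.

\begin{The}\label{generic}
Condition {\bf(H3)} is open for $C^2$ convergence on compact sets. For every $H_1\in C^3$ there is a trigonometric polynomial $G(q_1,\theta)$ such that $H_1+\delta G$ satisfies {\bf(H3)} for all $\delta>0$.
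\end{The}

\begin{proof}
Condition {\bf(H3)} persists under $C^1$-small changes of $L$, so openness follows from \eqref{cont}.

Let $\theta_*$ be a maximum point of $L_{H_1}$ on $\T^{d+1}$. Consider the linear map
\[P:C^3(\T\times\T^{d+1})\to\R^3,\qquad P(G)=\big(\partial_\nu L_G,\ \partial_\nu^2L_G,\ \partial_{\vph_1}L_G\big)(\theta_*),\]
which is continuous by \eqref{cont}. We claim that it is onto. Fix $\psi\in C_c^\infty(\R)$ with integral $1$. Given $\ell\in C^\infty(\T^{d+1})$, the formula
\[G(q_1^0(t),\theta)=-\psi(t)\,\ell(\theta-t\nu_0)\]
defines a $C^3$ function $G$ that vanishes near $q_1=0$, and \eqref{mel} gives $L_G=\ell$. The last component of $\nu_0$ is $1$, so the directions $\partial_\nu$ and $\partial_{\vph_1}$ are independent. The three derivatives of $\ell$ at $\theta_*$ can therefore be prescribed freely, which proves the claim.

Trigonometric polynomials are dense in $C^3(\T\times\T^{d+1})$. Their image under $P$ is thus a dense linear subspace of $\R^3$, that is, all of $\R^3$. Choose a trigonometric polynomial $G$ with $P(G)=(0,-1,1)$. Since $\theta_*$ is a maximum point of $L_{H_1}$, the potential $L$ of $H_1+\delta G$ satisfies
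\[\partial_\nu L(\theta_*)=0,\qquad\partial^2_\nu L(\theta_*)\le-\delta<0,\qquad\partial_{\vph_1}L(\theta_*)=\delta>0.\]
Write $\theta_*=\theta_0+\tau_*\nu_0$ with $\theta_0=(\vph_0,0)$. Then {\bf(H3)} holds on a short interval $[\tau_-,\tau_+]$ around $\tau_*$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $\cU$ be the set of $H_1\in\cX$ that satisfy {\bf(H3)}. It is open and dense by Theorem \ref{generic}, and Theorem \ref{drift} applies to each of its elements. This proves Theorem \ref{main2}. The space $C^\omega_\kappa$ contains the trigonometric polynomials, and its norm controls the $C^2$ norm on $\tcM$ by the Cauchy estimates. So Theorem \ref{main} is the case $\cX=C^\omega_\kappa$.
\end{proof}

\appendix
\section{Three classical theorems}\label{app}

\begin{The}[Poincar\'e--Miranda, see \cite{Ku}]\label{PM}
Let $f:\prod_{i=1}^k[a_i,b_i]\to\R^k$ be continuous. Suppose that, for each $i$, we have $f_i\le0$ on one of the faces $x_i=a_i$, $x_i=b_i$, and $f_i\ge0$ on the other. Then $f$ has a zero.
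\end{The}

\begin{The}[Rademacher's theorem and change of variables, see \cite{EG}]\label{Lip}
A Lipschitz map between Euclidean domains is differentiable almost everywhere. A bi-Lipschitz homeomorphism $f$ between open subsets of $\R^k$ preserves null sets, and $\int_{f(A)}g=\int_A(g\circ f)\,|\det Df|$ for every measurable set $A$ and every measurable $g\ge0$.
\end{The}

These statements are local, so they also hold on $\R^d\times\T^d$.

\begin{The}[Poincar\'e recurrence, see \cite{KH}]\label{Rec}
If a homeomorphism of a compact metric space preserves a finite Borel measure, then almost every point belongs to its own forward limit set.
\end{The}

\end{document}
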